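\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{result}[definition]{Result}

\newcommand{\eps}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\al}{\alpha}
\newcommand{\sm}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand\ba[1]{\overline{#1}}
\newcommand\hull[1]{\widehat{#1}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}^2}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}^2}
\newcommand{\rea}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A triangle criterion for three totally-real planes]{A triangle criterion for the polynomial convexity\\ of the union of three totally-real planes in $\CC$}
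\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach an angle to each ordered pair of totally-real planes through $0\in\CC$. If the angles of three planes, taken in cyclic order, are those of a Euclidean triangle, and the planes have no common line, then their union is not locally polynomially convex at the origin. We prove that this is the only obstruction when the Weinstock matrices of the three pairs have real eigenvalues. This is an explicit analogue of Weinstock's theorem for three planes, and it needs no transversality. Each plane projects to a circle in the Riemann sphere, and we determine all triples of circles for which this obstruction and Weinstock's are the only ones. Finally, we show that the real-eigenvalue case for more than three planes does not reduce to triples.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{S:intro}

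For a compact set $K\subset\cplx^n$, let $\hull K$ be the set of points $z$ at which $|h(z)|\le\sup_K|h|$ for every holomorphic polynomial $h$. One calls $K$ polynomially convex when $\hull K=K$. Throughout, a \emph{plane} is a totally-real two-dimensional subspace of $\CC$. A finite union $E$ of planes is invariant under real dilations. It is therefore locally polynomially convex at the origin exactly when $E\cap\ba{\ball(0;r)}$ is polynomially convex for one, and then every, $r>0$. In that case we simply call $E$ \emph{polynomially convex}. This paper contains:
\begin{itemize}
\item an explicit \emph{necessary and sufficient} condition for the polynomial convexity of three planes whose Weinstock matrices have real eigenvalues;
\smallskip
\item the \emph{exact range of validity} of this condition, in terms of the projections of the planes to the Riemann sphere;
\smallskip
\item an example showing that larger families cannot be tested on their triples.
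\end{itemize}

We begin with what is known. If $P_1,\dots,P_N$ are transverse to $P_0$, a $\cplx$-linear change of coordinates brings the planes to \emph{Weinstock's normal form}
\begin{equation}\label{E:normal}
P_0=\RR,\qquad P_j=M(A_j):=(A_j+i\id)\RR,\quad A_j\in\rea^{2\times2}.
\end{equation}
Put $V_0=1$ and $V_j=\det(A_j+i\id)=\det A_j-1+i\Tr A_j$. Weinstock \cite{Wk} proved that $P_0\cup P_1$ is polynomially convex unless $V_1$ is a positive multiple of $V_0$. Thomas \cite{T1,T2} found finite unions of planes whose hulls contain a ball, among them a one-parameter family of triples with polynomially convex pairwise unions.

General sufficient conditions are due to Gorai \cite{G1}. For arbitrary $N$ he studied families with $\det[A_j,A_k]=0$, introducing the vectors $V_j$ in the case of non-real eigenvalues. For three planes with polynomially convex pairwise unions he gave open conditions. One of them is that $\det A_1$, $\det A_2$ and $\det[A_1,A_2]$ are all positive or all negative. Further sufficient conditions appear in \cite{G2,G3} and in the recent work of Alagandala and Gorai \cite{AG}. They come from Kallin's lemma, applied with a quadratic polynomial. In the other direction, Gorai \cite{G3} enlarged the known non-convex part of Thomas's family by means of Wiegerinck's discs \cite{Wi}.

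To state our criterion, let $\sm_P$ be the conjugate-linear involution of $\CC$ that fixes the plane $P$.

\begin{definition}\label{D:angle}
The \emph{angle} from $P$ to $Q$ is
\[
\Theta(P,Q):=\tfrac12(\arg\mu_1+\arg\mu_2),
\]
where $\mu_1,\mu_2$ are the eigenvalues of the $\cplx$-linear map $\sm_Q\sm_P$ and the arguments lie in $[0,2\pi)$. Three planes form a \emph{triangular} triple if their intersection is $\{0\}$ and they can be numbered so that $\Theta(P_0,P_1)$, $\Theta(P_1,P_2)$, $\Theta(P_2,P_0)$ are positive and have sum $\pi$.
\end{definition}

The map $\ph(z)=z_1/z_2$ sends $P\setminus\{0\}$ onto a circle in the Riemann sphere. We call it the \emph{circle of $P$}, and say that $P$ lies over it. The planes over this circle are the $e^{i\tau}P$, $\tau\in\rea$. A vector $(A+i\id)y$, $y\in\RR\setminus\{0\}$, is a complex multiple of a real vector exactly when $y$ is an eigenvector of $A$. Hence \emph{the circles of two planes meet if and only if the planes are not transverse or their Weinstock matrix has real eigenvalues}.

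\begin{theorem}\label{T:main}
Let $P_0,P_1,P_2$ be planes and let $E$ be their union.
\begin{itemize}
\item[(a)] If the triple is triangular, then $E$ is not polynomially convex.
\item[(b)] If the circles of the planes meet pairwise, then $E$ is polynomially convex if and only if the triple is not triangular.
\item[(c)] A triple in the normal form \eqref{E:normal} is triangular if and only if $V_1,V_2$ are linearly independent over $\rea$ and
\begin{equation}\label{E:criterion}
\det(A_1-A_2)\le0,\qquad V_0=aV_1+bV_2\ \text{ for some } a,b>0.
\end{equation}
\end{itemize}
\end{theorem}

\noindent In normal form, the hypothesis of (b) is that $A_1$, $A_2$ and, when it is defined, $(A_1A_2+\id)(A_1-A_2)^{-1}$ have real eigenvalues. Nothing is assumed about $\det[A_1,A_2]$ or $\det A_j$. For instance, let
\[
A_1=\begin{pmatrix}2&t\\0&2\end{pmatrix},\qquad A_2=-A_1^{\sf T}.
\]
Then $V_1=3+4i=\ba{V_2}$ and $\det(A_1-A_2)=16-t^2$, and (b) applies for $|t|\le5$. So $E$ is polynomially convex exactly when $|t|<4$. For Thomas's triples, normalized as in \cite[Section~4]{G1} with $0<|\eps|<1$, the triangle is equilateral.

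It is natural to hope for the following statement, with no hypothesis on eigenvalues.
\begin{itemize}
\item[$(*)$] \emph{The union of three distinct planes is polynomially convex if and only if the pairwise unions are polynomially convex and the triple is not triangular.}
\end{itemize}
The next theorem says how much of this is true. Call three circles \emph{polar} if some M\"obius transformation takes each of them to a circle centred at $0$ or to a line through $0$.

\begin{theorem}\label{T:optimal}
Let $C_0,C_1,C_2$ be circles in the Riemann sphere. Statement $(*)$ holds for all triples of planes over these circles if and only if the circles meet pairwise or are polar.

In every other case there is a triple over $C_0,C_1,C_2$ such that each triple sufficiently close to it has the following properties: the planes are pairwise transverse, the pairwise unions are polynomially convex, the triple is not triangular, and the hull of $E\cap\ba{\ball(0;1)}$ has interior points.
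\end{theorem}

\noindent Thus, apart from the polar configurations, the hypothesis on the circles in Theorem~\ref{T:main}(b) cannot be weakened. We do not obtain a full classification when two of the circles are disjoint.

One may also ask whether, for planes whose circles meet pairwise, it is enough to test all triples. It is not.

\begin{theorem}\label{T:many}
There is a finite family of pairwise transverse planes, with union $E$, such that the circles meet pairwise, the union of any three of the planes is polynomially convex, and the hull of $E\cap\ba{\ball(0;1)}$ contains a neighbourhood of the origin.
\end{theorem}

Section~\ref{S:technical} collects the tools, and Sections~\ref{S:main}--\ref{S:many} prove the three theorems in order. The idea behind Theorem~\ref{T:main}(b) is to use several quadratic polynomials in succession. Each detaches the hull from only a sector of one plane, and so makes room for the next.

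\section{Technical preliminaries}\label{S:technical}

We use two classical results.

\begin{result}[Weinstock, \cite{Wk}]\label{R:weinstock}
The union of the planes $\RR$ and $M(A)$ fails to be polynomially convex exactly when $A$ has an eigenvalue $it$ with $t\in\rea$, $|t|>1$.
\end{result}

For a compact set $K\subset\CC$, put $Z(K):=K\cap\ba{\hull K\setminus K}$. The local maximum modulus principle has the following form; see also \cite{S}.

\begin{result}[Rossi, \cite{R}]\label{R:rossi}
The set $\hull K\setminus K$ lies in the hull of $Z(K)$. In particular, $K$ is polynomially convex if $Z(K)$ is polynomially convex or empty.
\end{result}

The next lemma applies to $Z(K)$ the peak-function argument behind the lemmas of Kallin \cite{K} and Stolzenberg \cite{St}. Star-shaped sets and cones are taken with respect to the origin.

\begin{lemma}\label{L:remove}
Let $Z=Z(K)$ and let $F$ be a non-constant homogeneous polynomial.
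\begin{itemize}
\item[$(i)$] Let $\Sigma=[0,1]\cdot F(Z)$ and let $U\subset\cplx$ be open. If $U\cap\Sigma$ has no interior and $Z\cap F^{-1}\{c\}$ is polynomially convex for every $c\in U$, then $Z\cap F^{-1}(U)=\emptyset$.
\item[$(ii)$] Let $Z\subset E'\cup E''$, where $E',E''$ are closed cones. Suppose that all compact subsets of $E'$ are polynomially convex, that $F(E')$ lies in finitely many lines through $0$, and that $F(E'')$ misses an open ray $R$ issuing from $0$. Then $Z\cap F^{-1}(R)=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Suppose that $x\in\hull K\setminus K$ and $c=F(x)\in U$. Since $x\in\hull Z$ and $\Sigma$ has connected complement, $c\in\Sigma$, and hence $c\in\partial\Sigma$. Every boundary point of a polynomially convex compact set in $\cplx$ is a peak point. So some uniform limit $g$ of polynomials on $\Sigma$ has $g(c)=1$ and $|g|<1$ elsewhere. For each polynomial $h$ and each $m$ we have $|h(x)|\le\sup_Z|h\cdot(g\circ F)^m|$. Letting $m\to\infty$ puts $x$ in the hull of $Z\cap F^{-1}\{c\}$, hence in $K$, a contradiction. So $\hull K\setminus K$ misses the open set $F^{-1}(U)$, and so does its closure.

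$(ii)$ Apply $(i)$ to discs $U$, centred on $R$, that miss the compact set $[0,1]\cdot F(Z\cap E'')$.
\end{proof}

\begin{lemma}\label{L:two}
If the circles of $P$ and $Q$ meet and $L$ is a real line through $0$, then every compact subset of $P\cup Q\cup L$ is polynomially convex.
\end{lemma}

\begin{proof}
Let $\ell\ne0$ be a linear form vanishing over a common point of the circles. It maps each of $P,Q,L$ into a real line. The complex line $\ell=c$ meets $P\cup Q\cup L$ in at most two real lines and a point if $c\neq0$, and in real lines through the origin if $c=0$. Compact subsets of these fibres do not separate the complex line. Apply Lemma~\ref{L:remove}$(i)$ with $U=\cplx$.
\end{proof}

One case of Theorem~\ref{T:main} concerns Lagrangian planes; for two such planes see \cite{SS}.

\begin{lemma}\label{L:great}
Suppose that two of the circles of three planes pass through distinct points $p,q$, and that the third passes through both points or separates them. Then the union $E$ of the planes is polynomially convex.
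\end{lemma}

\begin{proof}
Move $p,q$ to $0,\infty$. After a dilation, all three circles are invariant under $\ph\mapsto-1/\ba\ph$, that is, they are great circles. The planes are then unitary images of $\RR$, so the Hermitian product is real on each of them.

Let $Z=Z(E\cap\ba{\ball(0;1)})$. Suppose that $x\ne0$ is a point of $Z$ of largest norm, and put $\ell(z)=\langle z,x\rangle/|x|^2$. If one of the planes $P$ does not contain $x$, the compact star-shaped set $\ell(P\cap\ba{\ball(0;|x|)})$ omits $1$. On the planes that contain $x$, the form $\ell$ is real, and its fibres over $c$ are real lines through $cx$. Lemma~\ref{L:remove}$(i)$, for a small disc about $1$, gives $x\notin Z$. Hence $Z\subset\{0\}$, and Result~\ref{R:rossi} applies.
\end{proof}

Next we describe quadratic forms on a plane $P$. Orient its circle $C$, and let $\tau\in\cplx$ be the unit tangent of $C$ at its finite points. Choose a basis $e,f$ of $P$ such that $z(s)=e\cos s+f\sin s$ runs over $C$ in the positive direction. Then $z_2^2\,d\ph/ds=\det(f,e)$ is constant. We call its argument $\theta$ the \emph{phase} of $P$. Thus
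\begin{equation}\label{E:phase}
\arg z_2^2\equiv\theta-\arg\tau(\ph(z))\pmod{2\pi},\qquad z\in P,\ z_2\ne0.
\end{equation}
For distinct points $p,q$ of the sphere, represented by vectors, put
\[
F_{p,q}(z):=\frac{\det(z,p)\det(z,q)}{\det(p,q)}.
\]
For finite $p,q$ we have $F_{p,q}=z_2^2(\ph-p)(\ph-q)/(p-q)$ and $F_{\infty,q}=z_2^2(q-\ph)$. A linear change of coordinates $g$ adds $\arg\det g$ to all phases and to $\arg F_{p,q}$.

\begin{lemma}\label{L:arg}
The form $F_{p,q}$ vanishes over $p$ and $q$. At the other points of $P\setminus\{0\}$ its argument is as follows, modulo $2\pi$.
\begin{itemize}
\item[$(i)$] If $p,q\in C$, it is $\theta$ over the arc from $p$ to $q$, and $\theta+\pi$ over the other arc.
\item[$(ii)$] If $p\in C$ and $q$ is strictly to the left of $C$, it lies in $(\theta,\theta+\pi)$.
\item[$(iii)$] If $q\in C$ and $p$ is strictly to the left of $C$, it lies in $(\theta-\pi,\theta)$.
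\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$ and $(ii)$ we may take $p=\infty$. Then $C$ is a line and $\arg F_{p,q}\equiv\theta+\arg((q-\ph)/\tau)$. Part $(iii)$ follows from $F_{q,p}=-F_{p,q}$.
\end{proof}

\begin{lemma}\label{L:angle}
For any two planes, $\det(\sm_Q\sm_P)=e^{2i\Theta(P,Q)}$. If $V=\det(A+i\id)$, then
\[
\Theta(\RR,M(A))=\arg V,\qquad\Theta(M(A),\RR)=\arg\ba V,
\]
with arguments in $[0,2\pi)$. For transverse $P,Q$ the following are equivalent: $\Theta(P,Q)>0$; the map $\sm_Q\sm_P$ has no positive eigenvalue; $P\cup Q$ is polynomially convex.
\end{lemma}

\begin{proof}
If $P=g\RR$, then $\sm_Pz=g\ba g^{-1}\ba z$. Hence $|\det(\sm_Q\sm_P)|=1$, which gives the first claim. For $P=\RR$ and $Q=M(A)$ we get $\sm_Q\sm_P=(A+i\id)(A-i\id)^{-1}$. A real eigenvalue $a$ of $A$ gives the eigenvalue $(a+i)/(a-i)$, of argument $2\arg(a+i)\in(0,2\pi)$. A non-real one gives
\[
\frac{a+i}{a-i}=\frac{(a+i)(\ba a+i)}{|a-i|^2}=\frac{V}{|a-i|^2}.
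\]
In both cases $\Theta(P,Q)=\arg V$. Interchanging $P$ and $Q$ replaces $A$ by $-A$ in these formulas, and $V$ by $\ba V$. The last claim follows from the same formulas and Result~\ref{R:weinstock}.
\end{proof}

The last two lemmas will produce open sets in hulls. The first is a flexible version of Weinstock's annuli.

\begin{lemma}\label{L:annuli}
There are constants $c_0,c_1>0$ with the following property. If $a,b\in\cplx$ and $|a|,|b|<c_0$, there are holomorphic functions $u,v$ on $\{1\le|\zt|\le4\}$, bounded by $c_1$, such that $(u(2),v(2))=(a,b)$, $v=\ba u$ on $|\zt|=4$, and $u$ is real and at most $-c_0$ on $|\zt|=1$.
\end{lemma}

\begin{proof}
If a Laurent polynomial $u$ is real on the unit circle, then $u(1/\ba\zt)=\ba{u(\zt)}$. So $v(\zt):=u(\zt/16)$ equals $\ba{u(\zt)}$ on $|\zt|=4$. Let $h(\zt)=(\zt-2)(\zt-1/8)$. Let $w$ be the cubic polynomial with the values $a,b,\ba a,\ba b$ at $2,1/8,1/2,8$. Take
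\[
u(\zt)=-h(\zt)h(1/\zt)+\tfrac12\big(w(\zt)+\ba{w(1/\ba\zt)}\big).
\]
Then $u(2)=a$ and $u(1/8)=b$. On the unit circle $u=-|h|^2+\re w$, where $h$ has no zero and $w$ is small when $a,b$ are small.
\end{proof}

\begin{lemma}\label{L:iterate}
Let $K$ be compact and star-shaped, let $N$ be bounded, and let $0<\kappa<1$. If $N$ lies in the hull of $K\cup[0,\kappa]\cdot\ba N$, then $N\subset\hull K$.
\end{lemma}

\begin{proof}
Let $h$ be a polynomial, and let $m(t)$ be the supremum of $|h|$ on $K\cup[0,t]\cdot N$. Dilating the hypothesis gives $m(t)\le m(\kappa t)$ for $t\le1$. Since $0\in K$, we obtain $m(1)\le\lim_{t\to0}m(t)=\sup_K|h|$.
\end{proof}

\section{The proof of Theorem~\ref{T:main}}\label{S:main}

\begin{proof}[Proof of Part {\rm(a)}]
Number the planes as in Definition~\ref{D:angle}. We shall attach a holomorphic triangle to them by solving a Riemann--Hilbert problem. The points $-1,0,1$ divide $\rea\cup\{\infty\}$ into the open arcs
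\[
I_0\ni\infty,\qquad I_1=(0,1),\qquad I_2=(-1,0).
\]
Glue the trivial bundles with fibre $\CC$ over the upper and lower half-planes by the $\cplx$-linear relations
\[
f_+=\sm_{P_j}\ba{f_-}\quad\text{along } I_j.
\]
The result is a flat holomorphic bundle over the sphere minus $\{-1,0,1\}$.

At a puncture $a$, let $P$ belong to the arc on the right and $Q$ to the arc on the left. The pairs $(P,Q)$ are $(P_0,P_1)$, $(P_1,P_2)$, $(P_2,P_0)$. For a section over a punctured disc about $a$, continuation once counterclockwise multiplies $f_+$ by $\sm_Q\sm_P$. Write $\sm_Q\sm_P=\exp(2\pi i\Lambda_a)$, where the eigenvalues of $\Lambda_a$ have real parts in $[0,1)$. Then $\Tr\Lambda_a=\Theta(P,Q)/\pi$, and
\[
f_+(\zt)=(\zt-a)^{\Lambda_a}u(\zt)
\]
with $u$ single-valued. Extend the bundle over $a$ by declaring the section holomorphic when $u$ is. This is Deligne's extension \cite{D}. The flat connection has a logarithmic pole with residue $\Lambda_a$, so the extended bundle has degree $-\sum_a\Tr\Lambda_a=-1$. Its rank is $2$. By the Riemann--Roch theorem it has a non-zero section $(f_+,f_-)$.

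If $P,Q$ are transverse, both eigenvalues of $\Lambda_a$ have positive real part, by Lemma~\ref{L:angle}. Otherwise $\sm_Q\sm_P$ has the eigenvalue $1$, and the eigenvalues of $\Lambda_a$ are $0$ and $\Theta(P,Q)/\pi>0$. In both cases $f_+$ and $f_-$ have limits at $a$. Therefore
\[
f(\zt):=f_+(\zt)+\ba{f_-(\ba\zt)}
\]
is holomorphic in the upper half-plane and continuous on its closure in the sphere. Multiplying the section by $i$ if necessary, we have $f\not\equiv0$. On $I_j$, $f=f_++\sm_{P_j}f_+$ takes values in $P_j$. As the three planes meet only at $0$, the map $f$ is not constant. Its image therefore does not lie in a finite union of totally-real planes. By the maximum principle it lies in the hull of $E\cap\ba{\ball(0;r)}$ for large $r$.
\end{proof}

\begin{proof}[Proof of Part {\rm(b)}]
Let $K=E\cap\ba{\ball(0;1)}$ and $Z=Z(K)$. By (a), we need only show that $K$ is polynomially convex or the triple is triangular. In this proof we call the planes $P_1,P_2,P_3$ and their circles $C_1,C_2,C_3$.
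\smallskip

\noindent{\bf Case I.} \emph{The three circles have a common point.}
\smallskip

Move that point to $\infty$. Then $z_2$ maps each plane onto a real line, and each fibre of $z_2$ in $E$ consists of at most three real lines. By Lemma~\ref{L:remove}$(i)$, $K$ is polynomially convex unless the three lines in some fibre $z_2=c\neq0$ bound a triangle. Suppose that they do. Number the planes so that these lines have directions $e^{i\gamma_j}$ with $0\le\gamma_1<\gamma_2<\gamma_3<\pi$. The planes meet pairwise in the three real lines spanned by the vertices, so their intersection is $\{0\}$. The eigenvalues of $\sm_{P_k}\sm_{P_j}$ are $1$ and $e^{2i(\gamma_k-\gamma_j)}$, the latter with eigenvector $(1,0)$. The angles are thus $\gamma_2-\gamma_1$, $\gamma_3-\gamma_2$ and $\pi+\gamma_1-\gamma_3$, and the triple is triangular.
\smallskip

\noindent{\bf Case II.} \emph{The circles have no common point.}
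\smallskip

The circles are then distinct. Move a point of $C_1\cap C_3$ to $\infty$, so that $C_1,C_3$ are lines and $C_2$ is a Euclidean circle. If the lines cross inside $C_2$, Lemma~\ref{L:great} applies. Otherwise there is a circle $O$ orthogonal to all three. It is centred at the crossing point or, if the lines are parallel, it is their perpendicular through the centre of $C_2$.

Regard each disc bounded by $O$ as a hyperbolic plane. In it, the circles cut out three geodesics that bound a triangle, possibly with ideal vertices. The two triangles are mirror images in $O$. They lie on the same side of each $C_j$, and their sides come in opposite cyclic orders. Orient $C_j$ so that the triangles are on its left, and let $\theta_j$ be the phase of $P_j$. Number the planes so that
\[
\theta_1\le\theta_2\le\theta_3\le\theta_1+2\pi.
\]
Let $T$ be the triangle whose closed sides $s_j\subset C_j$ come in the positive order $s_1,s_2,s_3$. Put
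\[
d_{12}=\theta_2-\theta_1,\qquad d_{23}=\theta_3-\theta_2,\qquad d_{31}=\theta_1+2\pi-\theta_3.
\]
Let $v_{jk}$ be the vertex between $s_j$ and $s_k$, let $v'_{jk}$ be its mirror image in $O$, and let $\al_{jk}\ge0$ be the angle of $T$ at $v_{jk}$. Put
\[
2\beta:=\pi-\al_{12}-\al_{23}-\al_{31}>0.
\]
This set-up is invariant under cyclic renumbering. We may also interchange the indices $1$ and $3$. To do so, apply $z\mapsto\ba z$ and reverse the orientations of the circles, which replaces each phase $\theta$ by $\pi-\theta$.

We compute in coordinates in which $v'_{31}=\infty$ and $C_1$ is the real axis, positively oriented. The hyperbolic plane is then a disc centred at $v_{31}$, or a half-plane if $\al_{31}=0$. The circle $C_3$ is a line. The side $s_2$ leaves the real point $v_{12}$ into the upper half-plane and turns clockwise. Along it, $t:=\arg\tau$ decreases from $\pi-\al_{12}$ to $\pi-\al_{12}-2\beta=\al_{23}+\al_{31}$. The direction of a chord is the mean of the directions of the tangents at its ends, so
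\begin{equation}\label{E:chord}
\arg(\ph-v_{12})=\tfrac12(\pi-\al_{12}+t)\in(t,t+\beta],\qquad\ph\in s_2\setminus\{v_{12}\}.
\end{equation}
For a closed arc $J\subset C_j$, let $P_j|J$ be the closed cone in $P_j$ over $J$.
\smallskip

\noindent{\bf Claim 1.} \emph{If $d_{12},d_{23}\le\pi$, then $Z\subset P_1\cup(P_2|s_2)\cup P_3$.}
\smallskip

Take $F=F_{v_{12},v_{23}}$. By Lemma~\ref{L:arg}, $F(P_2)$ is a line, and $\arg F=\theta_2+\pi$ on $P_2$ over $C_2\setminus s_2$. The non-zero values of $F$ on $P_1$ have arguments in $(\theta_1,\theta_1+\pi)$, and those on $P_3$ have arguments in $(\theta_3-\pi,\theta_3)$. Both intervals lie in $(\theta_2-\pi,\theta_2+\pi)$. Apply Lemma~\ref{L:remove}$(ii)$ with $E'=P_2$ and the ray of argument $\theta_2+\pi$.
\smallskip

\noindent{\bf Claim 2.} \emph{If $d_{12},d_{23}\le\pi$ and $d_{12}>\pi-\al_{12}$, then $K$ is polynomially convex.}
\smallskip

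Take $F=z_2^2$. By \eqref{E:phase}, it maps $P_1$ to the ray of argument $\theta_1$, and $P_3$ to a ray. On $P_2|s_2$ we have $\arg F-\theta_1=d_{12}-t\in(0,\pi]$. By Claim~1 and Lemma~\ref{L:two}, we can apply Lemma~\ref{L:remove}$(ii)$ with $E'=P_1\cup P_3$ and $E''=P_2|s_2$. It shows that $Z$ lies in the union of $P_2$, $P_3$ and the real line $P_1\cap\{z_2=0\}$. Lemma~\ref{L:two} and Result~\ref{R:rossi} give the claim.
\smallskip

\noindent{\bf Claim 3.} \emph{If $d_{31}\ge\pi$, then $K$ is polynomially convex.}
\smallskip

Here $d_{12}+d_{23}\le\pi$, so Claim~1 applies. We may assume that
\begin{equation}\label{E:small}
d_{12}\le\pi-\beta\qquad\text{and}\qquad d_{12}<\pi-\al_{12}.
\end{equation}
Indeed, if \eqref{E:small} fails, then $d_{12}>\pi-\beta-\al_{12}$. If it also fails after $1$ and $3$ are interchanged, then $d_{23}>\pi-\beta-\al_{23}$. Adding gives $d_{12}+d_{23}>\pi+\al_{31}$, which is false.

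We first remove a sector of $P_1$. Take $F=F_{\infty,q}$, where $q=v_{12}$ if $d_{12}=0$, and $q$ is any interior point of $s_1$ if $d_{12}>0$. Then $F(P_1)$ is a line, and $\arg F=\theta_1$ on $P_1$ over $(-\infty,q)$. The non-zero values on $P_3$ have arguments in $(\theta_3,\theta_3+\pi)\subset(\theta_1,\theta_1+2\pi)$. On $P_2|s_2$, formula \eqref{E:phase} gives
\[
\arg F-\theta_1=d_{12}-\pi+\arg(\ph-q)-t.
\]
If $d_{12}=0$, this lies in $(-\pi,-\pi+\beta]$ wherever $F\ne0$, by \eqref{E:chord}. If $d_{12}>0$, then $q<v_{12}$, and \eqref{E:chord} gives $0\le\arg(\ph-q)<t+\beta$. Hence
\[
-2\pi<d_{12}-\pi-t\le\arg F-\theta_1<d_{12}-\pi+\beta\le0.
\]
In both cases Lemma~\ref{L:remove}$(ii)$ applies with $E'=P_1$ and the ray of argument $\theta_1$. Since $q$ can be taken arbitrarily close to $v_{12}$, we obtain
\[
Z\subset(P_1|J)\cup(P_2|s_2)\cup P_3,\qquad J:=[v_{12},+\infty].
\]

We now remove $P_2|s_2$. Take $F=F_{q,v_{23}}$, where $q$ is an interior point of $s_2$. Then $F(P_2)$ is a line. On $P_2$, over the part of $s_2$ that precedes $q$, we have $\arg F=\theta_2+\pi$. As in Claim~1, $F(P_3)$ misses the ray of this argument. It remains to examine $P_1|J$. Over $v_{12}$, a comparison of $P_1$ with $P_2$ by \eqref{E:phase} gives
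\[
\arg F-(\theta_2+\pi)=\pi-\al_{12}-d_{12}>0\quad\text{on }P_1.
\]
As $\ph$ runs through $J$, both $\arg(\ph-q)$ and $\arg(\ph-v_{23})$ increase, because $q$ and $v_{23}$ lie in the upper half-plane. By \eqref{E:chord}, the second increases by $\al_{12}+\beta$ and the first by strictly less. So on all of $P_1|J$, including the line over $\infty$,
\[
0<\arg F-(\theta_2+\pi)<\pi+\al_{12}+2\beta-d_{12}\le2\pi.
\]
Apply Lemma~\ref{L:remove}$(ii)$ with $E'=P_2$, and let $q\to v_{23}$. We find that $Z$ lies in the union of $P_1$, $P_3$ and the real line of $P_2$ over $v_{23}$. Lemma~\ref{L:two} and Result~\ref{R:rossi} prove Claim~3.
\smallskip

Suppose now that $K$ is not polynomially convex. Claim~3, applied at each vertex, gives $d_{jk}<\pi$. Claim~2 then gives $d_{jk}\le\pi-\al_{jk}$ at each vertex.

Let $z\in P_2\setminus\{0\}$ lie over a common point of $C_1$ and $C_2$. Use a chart in which this point is finite, and let $\tau_1,\tau_2$ be the tangents there. By \eqref{E:phase}, $e^{i\vartheta}z\in P_1$ for $2\vartheta=\arg(\tau_2/\tau_1)-d_{12}$. Hence $\sm_{P_1}\sm_{P_2}z=e^{2i\vartheta}z$. Now $\arg(\tau_2/\tau_1)$ is $\pi-\al_{12}$ at $v_{12}$ and $\pi+\al_{12}$ at $v'_{12}$. So the eigenvalues of $\sm_{P_1}\sm_{P_2}$ have the arguments
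\[
\pi-d_{12}\pm\al_{12}\in[0,2\pi).
\]
This is also true when $\al_{12}=0$: the product of the reflections in two tangent circles is parabolic, so the eigenvalue is double. Thus $\Theta(P_2,P_1)=\pi-d_{12}$. Likewise $\Theta(P_1,P_3)=\pi-d_{31}$ and $\Theta(P_3,P_2)=\pi-d_{23}$. These numbers are positive and have sum $\pi$. The planes meet only at $0$, because the circles have no common point. The triple is triangular.
\end{proof}

\begin{proof}[Proof of Part {\rm(c)}]
By Lemma~\ref{L:angle}, $\Theta(P_0,P_1)=\arg V_1$ and $\Theta(P_2,P_0)=\arg\ba{V_2}$. Suppose that these are positive and that their sum $\omega$ is less than $\pi$. We claim that $\Theta(P_1,P_2)=\pi-\omega$ if and only if $\det(A_1-A_2)\le0$.

If $\det(A_1-A_2)\neq0$, the map $A_1-i\id$ takes $P_1,P_2$ to $\RR,M(B)$, where $B=(A_1A_2+\id)(A_1-A_2)^{-1}$, as in \cite{G1}. Moreover
\[
\det(B+i\id)=\ba{V_1}V_2/\det(A_1-A_2).
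\]
So $\Theta(P_1,P_2)$ is $\pi-\omega$ if the denominator is negative, and $2\pi-\omega$ if it is positive. If $\det(A_1-A_2)=0$, then $P_1\cap P_2\ne\{0\}$. In this case $\sm_{P_2}\sm_{P_1}$ has the eigenvalue $1$, so $\Theta(P_1,P_2)<\pi$. The three angles add up to a multiple of $\pi$, by the determinant formula of Lemma~\ref{L:angle}. Hence $\Theta(P_1,P_2)=\pi-\omega$.

The other cyclic order is obtained by interchanging $1$ and $2$. Finally, our supposition holds for one of the two orders exactly when $V_1,V_2$ are linearly independent and $1$ lies in the open cone that they span.
\end{proof}

\begin{remark}
The triangles of Case~I show that, for $N\ge3$, Theorem~1.2(a) of \cite{G1} needs a further hypothesis, such as pairwise transversality. The matrices with first rows $(0,0)$, $(1,0)$, $(-1,1)$ and second rows zero are upper triangular, but their planes meet the line $z_2=i$ in the sides of a triangle.
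\end{remark}

\section{The proof of Theorem~\ref{T:optimal}}\label{S:optimal}

In this section $F=z_1z_2$. The planes over circles centred at $0$ are the planes $Q_\lambda=\{z_1=\lambda\ba{z_2}\}$, $\lambda\ne0$. The form $F$ maps $Q_\lambda$ onto the ray through $\lambda$. A direct computation shows that both eigenvalues of $\sm_{Q_\mu}\sm_{Q_\lambda}$ have the argument of $\mu/\lambda$. Hence
\begin{equation}\label{E:centred}
\Theta(Q_\lambda,Q_\mu)=\arg(\mu/\lambda).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:optimal}]
If the circles meet pairwise, $(*)$ follows from Theorem~\ref{T:main} and Lemma~\ref{L:two}. In general, the ``only if'' part of $(*)$ follows from Theorem~\ref{T:main}(a) and from the analytic annuli that are attached to a pair which is not polynomially convex \cite{Wk}.

Suppose that the circles are polar and two of them are disjoint. We may assume that two are centred at $0$, and that the third is centred at $0$ or is a line through $0$. Then $F$ maps each plane into a line. If the pairwise unions are polynomially convex, \eqref{E:centred} and Lemma~\ref{L:angle} show that the planes over centred circles go to different rays. So each fibre of $F$ in $E$ lies in one plane, or in two planes whose circles meet. Lemmas~\ref{L:remove}$(i)$ and \ref{L:two} show that $E$ is polynomially convex. Thus $(*)$ holds.

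From now on, two circles are disjoint and the circles are not polar.
\smallskip

\noindent{\bf Step 1.} \emph{A Weinstock annulus that crosses the third plane.}
\smallskip

Normalize $C_0=\{|\ph|=1\}$ and $C_1=\{|\ph|=\rho\}$, with $\rho>1$. We may assume that $C_2$ meets the open annulus between them. Indeed, if $C_2\subset\{|\ph|\le1\}$, say, then $C_2\ne C_0$, and $C_0$ meets the open annulus between $C_2$ and $C_1$; so we renumber.

By \eqref{E:phase}, $\arg F=\theta+\arg(\ph/\tau)$ on a plane over $C_2$. The function $\arg(\ph/\tau)$ is constant only along logarithmic spirals, centred circles and radial lines. So it is constant on no arc of $C_2$. We can therefore choose a plane $P_2$ over $C_2$ and a point $x^*\in P_2$ such that
\[
F(x^*)=1,\qquad1<|\ph(x^*)|<\rho,\qquad F|_{P_2}\text{ is a local diffeomorphism at }x^*.
\]
Such a point still exists after a small change of the phase of $P_2$. Hence, with $P_0=Q_1$ and $P_1=Q_\rho$, we may also assume that
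\begin{equation}\label{E:generic}
\sm_{P_2}\sm_{P_1}\text{ and }\sm_{P_0}\sm_{P_2}\text{ have no positive eigenvalue.}
\end{equation}
Call this the base triple. A linear map close to the identity takes any nearby triple to the form $(Q_1,Q_{\rho e^{i\eps}},P_2)$, with $\eps$ small and with $\rho,P_2$ near their base values. We shall show that a fixed neighbourhood $N$ of $x^*$ lies in the hull of $K=E\cap\ba{\ball(0;R)}$ for all these triples, where $R$ is large and fixed.
\smallskip

\noindent{\bf Step 2.} \emph{Annuli attached to $P_2$.}
\smallskip

The holomorphic map $\Psi=(F,\ba{F\circ\sm_{P_2}})$ equals $(F,\ba F)$ on $P_2$. For the base triple it is therefore biholomorphic near $x^*$, and it takes the germ of $P_2$ onto the germ of $\{w_2=\ba{w_1}\}$ at $(1,1)$. For nearby triples, the inverse branch is defined on a fixed bidisc about $(1,1)$, depends continuously on $P_2$, and takes $\{w_2=\ba{w_1}\}$ into $P_2$. We may assume that $\ph$ maps its image into a fixed compact subset $L$ of the open annulus.

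Apply this branch to the annuli $(1+\eta u,1+\eta v)$ given by Lemma~\ref{L:annuli}, with $\eta>0$ small and fixed. Put $\kappa=\sqrt{1-\eta c_0}$. We obtain a bounded neighbourhood $N$ of $x^*$, independent of the triple, that lies in the hull of $K\cup\ba M$, where
\[
M=\{y:\ \ph(y)\in L,\ 0<F(y)\le\kappa^2\}.
\]

\noindent{\bf Step 3.} \emph{For small $\eps$, $M$ lies in the hull of $K\cup[-\kappa,\kappa]\cdot\ba N$.}
\smallskip

The values of $\ph$ and $F$ determine a point near $\pm x^*$ up to sign. Choose $\delta>0$ and a small closed disc $\Delta$ about $\ph(x^*)$ such that
\[
\{\ph\in\Delta,\ |F-1|\le\delta\}\subset N\cup(-N).
\]
Let $y\in M$. If $\ph(y)\in\Delta$, then $y\in\pm\sqrt{F(y)}\,N$, and there is nothing to prove. Otherwise let $\Omega=\{1\le|\ph|\le\rho\}\setminus\operatorname{int}\Delta$. We claim that there is a holomorphic function $g$ on $\Omega$, bounded independently of $y$ and $\rho$, such that
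\begin{equation}\label{E:g}
g(\ph(y))=0,\qquad\im g=0\ \text{ on }|\ph|=1,\qquad\im g=1\ \text{ on }|\ph|=\rho.
\end{equation}
Granting this, consider the compact bordered curve
\[
\{\ph\in\Omega,\ F=F(y)e^{\eps g(\ph)}\}.
\]
It passes through $y$. Its boundary over $|\ph|=1$ lies in $Q_1$, and its boundary over $|\ph|=\rho$ lies in $Q_{\rho e^{i\eps}}$. For small $\eps$, its boundary over $\partial\Delta$ lies in $\pm\sqrt{F(y)}\,N$. Step~3 follows from the maximum principle.

To construct $g$, put $s=\log\ph$ and $l=\log\rho$. Let $s^*$ and $s_y$ correspond to the centre of $\Delta$ and to $\ph(y)$. Let $\zt_W$ and $\wp$ be the Weierstrass functions of the lattice $2l\mathbb Z+2\pi i\mathbb Z$. By Legendre's relation, there is a constant $a_0$ for which $h_0(s)=i\zt_W(s-s^*)+a_0s$ satisfies
\[
h_0(s+2\pi i)=h_0(s),\qquad h_0(s+2l)=h_0(s)+i.
\]
The same relations hold for $h=h_0+a_1\wp(s-s^*)+a_2\wp'(s-s^*)$, whatever the constants $a_1,a_2$. Since $0<\re s_y<l$, the points $s_y$ and $-\ba{s_y}$ are distinct on the torus, and neither is a pole. The pair $(\wp,\wp')$ separates the points of the torus. So we can choose $a_1,a_2$ with $h(s_y)=h(-\ba{s_y})$. They can be taken bounded, because $\ph(y)$ ranges over the compact set $L\setminus\operatorname{int}\Delta$ and $\rho$ is near its base value. Put
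\[
g=h(s)+\ba{h(-\ba s)}-2\re h(s_y).
\]
Its only poles in the strip $0\le\re s\le l$ are at $s^*+2\pi i\mathbb Z$. We have $-\ba s=s$ on $\re s=0$, and $-\ba s=s-2l$ on $\re s=l$. This gives \eqref{E:g}.
\smallskip

\noindent{\bf Step 4.} \emph{Conclusion.}
\smallskip

By Steps 2 and 3, Lemma~\ref{L:iterate} applies to $N\cup(-N)$. So $N\subset\hull K$ for every triple near the base triple.

Now keep $\rho$ and $P_2$ at their base values, and let $\eps\neq0$ be small. The triple lies over the given circles. By \eqref{E:centred} and \eqref{E:generic}, no map $\sm_{P_k}\sm_{P_j}$, $j\neq k$, has a positive eigenvalue. Hence the planes are pairwise transverse, the pairwise unions are polynomially convex, and $\Theta(P_k,P_j)=2\pi-\Theta(P_j,P_k)$. Such a triple is triangular only if
\[
\Theta(P_0,P_1)+\Theta(P_1,P_2)+\Theta(P_2,P_0)\in\{\pi,5\pi\}.
\]
This sum is a multiple of $\pi$. By \eqref{E:generic} its last two terms are continuous at $\eps=0$, while by \eqref{E:centred} the first jumps by $2\pi$. So for one sign of $\eps$ the triple is not triangular. The sum is locally constant near this triple, and all the stated properties persist under small perturbations.
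\end{proof}

\section{The proof of Theorem~\ref{T:many}}\label{S:many}

We first record a consequence of Lemma~\ref{L:annuli}.

\begin{lemma}\label{L:push}
Let $D$ be compact and let $P$ be a plane through $x\in\partial D$. Suppose that $D=\{\varrho\le0\}$ near $x$, where $\varrho$ is $C^1$, and write $d\varrho(x)=\re\ell$ with $\ell$ complex-linear. If $\ell(P)=\cplx$, then $x$ is an interior point of the hull of $D\cup(P\cap\ba{\ball(x;1)})$.
\end{lemma}

\begin{proof}
The linear isomorphism $\Psi=(\ell,\ba{\ell\circ\sm_P})$ takes $P$ onto $\{w_2=\ba{w_1}\}$. The annuli $x+\eta\Psi^{-1}(u,v)$, with $u,v$ as in Lemma~\ref{L:annuli}, cover a neighbourhood of $x$. Their outer boundaries lie in $P$. On their inner boundaries $\varrho\le-c_0\eta+o(\eta)$, which is negative for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:many}]
Let $p_1=1$ and $p_2=1+i$. For a point $x\ne0$ with $\ph(x)$ small, let $P_j(x)$ be the plane through $x$ over the circle through $\ph(x)$, $p_j$ and $-p_j$. This circle is close to the line $\rea p_j$, so it separates the points $\pm p_k$, $k\ne j$. Hence any two of these circles meet. By Lemma~\ref{L:great}, any three planes over them have a polynomially convex union. We shall select the family from these planes.
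\smallskip

\noindent{\bf Step 1.} \emph{A computation.}
\smallskip

Let $b=-(1+i)/4$, let $r>0$ be small, and put
\[
W=z_2^2e^{b\ph^2},\qquad G=(\ph/r)^2\exp\big(\ba b\,r^4\ph^{-2}-b\ph^2\big).
\]
On $|\ph|=r$ we have $|G|=1$ and $\ph G'/G=2-4\re(b\ph^2)>0$.

Let $\ph=\ph(x)=u+iv$ have modulus $r$. By Lemma~\ref{L:arg}$(i)$, the form $z_2^2(p_j^2-\ph^2)$ has locally constant argument on $P_j(x)$. The vector $e_j=(p_j^2-\ph^2)/p_j$ is tangent to its circle at $\ph$. Choose $\xi_j\in P_j(x)$ with $d\ph(\xi_j)=e_j$, all differentials being taken at $x$. Then
\[
d\arg W(\xi_j)=2\im(b\ph e_j)+2\im(\ph/p_j).
\]
Write $\ph=\lambda_1e_1+\lambda_2e_2$ with real coefficients, so that $\lambda_1=u-v+O(r^3)$ and $\lambda_2=v+O(r^3)$. The vector $\xi=\lambda_1\xi_1+\lambda_2\xi_2$ has $d\ph(\xi)=\ph$. Therefore $d\arg G(\xi)=0$, while
\[
d\arg W(\xi)=2\im(b\ph^2)+2(u-v)v+v(v-u)+O(r^4)=-\tfrac12r^2+O(r^4).
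\]
Fix $r$ so small that this is never zero. Then, for every $a\in[0,1]$, the form
\[
\ell_a:=d\log W+a\,d\log G
\]
takes a non-real value on $P_1(x)$ or on $P_2(x)$. It takes the value $2$ on the vector $x$, which lies in both planes. Thus
\begin{equation}\label{E:onto}
\text{for each }a\in[0,1]\text{ there is }j\text{ with }\ell_a(P_j(x))=\cplx.
\end{equation}
By compactness, \eqref{E:onto} holds for all $x$ in a neighbourhood $U$ of the torus $\{|\ph|=r,\ |W|=1\}$.
\smallskip

\noindent{\bf Step 2.} \emph{A neighbourhood of the origin in the hull.}
\smallskip

The function $WG=r^{-2}z_1^2\exp(\ba b\,r^4\ph^{-2})$ is holomorphic over $\ph=\infty$. So
\[
D_0=\{0\}\cup\{|\ph|\le r,\ |W|\le1\}\cup\{|\ph|\ge r,\ |WG|\le1\}
\]
is a compact balanced neighbourhood of the origin. Over a thin annulus about $|\ph|=r$, the function $\log|G|$ increases with $|\ph|$. There $D_0\setminus\{0\}$ is the preimage of the closed negative quadrant under $(\log|W|,\log|WG|)$. Round off the corner of this quadrant by the quarter circle, centred at $(-\delta,-\delta)$, that joins $(0,-\delta)$ to $(-\delta,0)$. This replaces $D_0$ by a smaller compact balanced neighbourhood $D$ of the origin. Let $S\subset\partial D$ be the preimage of the quarter circle, and take $\delta$ so small that $S\subset U$.

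The set $D$ lies in the hull of $[0,1]\cdot S$. Indeed, over the band $|\log|G||\le\delta$ about $|\ph|=r$, it equals $[0,1]\cdot S$. Over the two complementary discs it is filled by level curves of $W$ and of $WG$, respectively, whose boundaries lie in $[0,1]\cdot S$.

At $x\in S$, the set $D$ has a $C^1$ defining function whose differential is $\re\ell_a$ for some $a\in[0,1]$. By \eqref{E:onto}, Lemma~\ref{L:push} and compactness, there are finitely many of the planes $P_j(x)$, with union $E$, such that $S$ lies in the interior of the hull $H$ of $D\cup K$. Here $K=E\cap\ba{\ball(0;R)}$ with $R$ large. Multiplying one of the planes by $e^{i\tau}$ multiplies the corresponding open set from Lemma~\ref{L:push} by $e^{i\tau}$, because $D$ is balanced. So small changes of the phases preserve the covering of $S$. We use them to make the planes pairwise transverse; the circles do not change.

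The hull $H$ is star-shaped and contains $\kappa^{-1}S$ for some $\kappa<1$. It therefore contains $\kappa^{-1}D$. Thus $D$ lies in the hull of $K\cup\kappa D$, and Lemma~\ref{L:iterate} gives $D\subset\hull K$.
\end{proof}

\end{document}
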